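# A sharp bound on the flux near boundary circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov-tree models of transport in mixed phase space depend on the exponent $\xi$ with which the flux through an island chain, $\Delta W\sim q^{-\xi}$, decreases with its period as a boundary circle is approached. Alus, Fishman and Meiss computed the distribution of this exponent for the Hénon map. We prove a universal bound: along every irrational invariant circle of a $C^3$ twist map, the asymptotic exponent is at least $12/5$. No condition is placed on the rotation number or on the smoothness of the circle. The bound follows from a modulus of continuity for the flux that holds for all resonances and cantori. For generating functions of class $C^r$, $2\le r\le4$, its exponent is $3r/(r+1)$, and examples show that this is optimal. For circles with bounded distortion the exponent is at least $3$, close to the numerical value $3.05$. The $12/5$ bound applies in particular to the outermost circle of the Hénon map near the saddle-center bifurcation.

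---

The chaotic regions of an area-preserving map end at invariant "boundary circles." An orbit can approach such a circle only by passing an infinite sequence of island chains and cantori, whose fluxes tend to zero [1]. The Markov tree of Meiss and Ott [2] turns this picture into a model of transport. Each node $S$ is an island chain with period $q_S$ and flux $\Delta W_S$. A *level* transition $S\to S1$ leads to the next outer convergent of the same boundary circle, and is described by

$$
w_S=\frac{\Delta W_{S1}}{\Delta W_S},\qquad \varepsilon_S=\frac{q_S}{q_{S1}},\qquad \xi^{level}_S=\frac{\ln w_S}{\ln\varepsilon_S}.
$$

Statistical versions of the model take the distribution of these ratios as input [3].

Alus, Fishman and Meiss (AFM) [4,5] computed the ratios for the Hénon map

$$
T(x,y)=(-y+2K-2x^2,\;x).\tag{1}
$$

They found that $\xi^{level}$ has mean $3.78$ and a long tail toward large values, and suggested that the flux distributions are universal. The value used in [2] was $3.05$, taken from Greene, MacKay and Stark [6].

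These results are numerical. On the rigorous side, Mather [7] showed that the fluxes of the convergents tend to zero exactly when the circle exists. The best general rate we know of is his modulus of continuity $C(1/q+|q\omega-p|)$ for the closely related Peierls barrier [8], extended in [9]. It corresponds to the exponent one. Normal forms give much stronger estimates near a circle that is smoothly conjugate to a Diophantine rotation [10], but by KAM theory such a circle is not a boundary circle. Here we find the optimal exponent for $C^3$ twist maps.

**Flux through resonances and cantori**: Consider a twist map $y=-h_1(x,x')$, $y'=h_2(x,x')$, where $h$ is $C^2$, $h(x+1,x'+1)=h(x,x')$ and $\sup h_{12}<0$. We assume that, for some $r\in[2,4]$ and all $c,v\in\mathbb R^2$,

$$
\|D^2h\|\le M,\qquad \|D^2h(c+v)+D^2h(c-v)-2D^2h(c)\|\le M|v|^{r-2}.\tag{2}
$$

This holds when $D^2h$ is bounded in $C^{r-2}$. For example, the standard map has $r=4$.

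The action of a sequence $x$ on an interval $I$ of integers is $W_I(x)=\sum h(x_j,x_{j+1})$, summed over $j,j+1\in I$. For $\alpha=P/Q$ in lowest terms, let $\mathcal X_\alpha$ be the space of sequences with $x_{j+Q}=x_j+P$. Let $E_\alpha\ge0$ be the action of one period minus its minimum on $\mathcal X_\alpha$. The zeros of $E_\alpha$ are the *minimal orbits*. We use four standard facts [11,12].

1. A minimal orbit minimizes the action of each finite segment with its endpoints fixed. In particular, it is stationary.
2. Minimal orbits with the same rotation number are strictly ordered. The translate $(\tau_{k,l}y)_j=y_{j+k}-l$ of a minimal orbit is minimal, and lies above $y$ exactly when $k\alpha>l$. Thus $y$ has a next translate $y^+$, given by $kP-lQ=1$, and the sum of $y^+-y$ over a period is $1$.
3. Minimal orbits with different rotation numbers cross exactly once.
4. With $\vee$ and $\wedge$ denoting sitewise maximum and minimum,

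$$
E_\alpha(z\vee z')+E_\alpha(z\wedge z')\le E_\alpha(z)+E_\alpha(z').\tag{3}
$$

A *sweep* is a continuous path in $\mathcal X_\alpha$ along which all coordinates run from $-\infty$ to $+\infty$. The flux is

$$
\Delta W_\alpha=\inf_{\text{sweeps }u}\ \sup_s E_\alpha(u(s)).
$$

By (3), a sweep can be cut down to a path from $y$ to $y^+$ without raising $E_\alpha$. Conversely, the translates of such a path form a sweep. Hence $\Delta W_\alpha$ is the usual action difference between the minimax and minimizing orbits of the island chain. For irrational $\omega$, the limit $\Delta W_\omega=\lim_{\alpha\to\omega}\Delta W_\alpha$ exists, and it vanishes exactly when there is an invariant circle with rotation number $\omega$ [7].

**Theorem 1.** *Let $\xi_r=3r/(r+1)$. There is an absolute constant $C$ such that, under (2), for every $p/q$ in lowest terms and every real $\alpha$ with $|\alpha-p/q|\le q^{-2}$,*

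$$
|\Delta W_\alpha-\Delta W_{p/q}|\le CM\,q^{-\xi_r}.\tag{4}
$$

**Flux ratios**: Before proving (4), we give its consequence for the tree. Let $r=4$, and suppose there is an invariant circle with irrational rotation number $\omega=[m_0;m_1,m_2,\dots]$ and convergents $p_n/q_n$. Since $\Delta W_\omega=0$ and $q_n\ge m_1\cdots m_n$,

$$
\Delta W_{p_n/q_n}\le CM\,q_n^{-12/5}\le CM\,(m_1m_2\cdots m_n)^{-12/5}.\tag{5}
$$

Twice this bound holds for every resonance and cantorus between $p_n/q_n$ and the circle. Thus each of the large continued fraction elements $m$ observed by AFM lowers the bound on all deeper fluxes by a factor $m^{12/5}$.

Along a branch $S_0,S_1,\dots$ of level transitions, the products of the ratios telescope. Therefore

$$
\liminf_{n\to\infty}\ \frac{\sum_{i<n}\xi^{level}_{S_i}\ln(1/\varepsilon_{S_i})}{\sum_{i<n}\ln(1/\varepsilon_{S_i})}\ \ge\ \frac{12}{5}.\tag{6}
$$

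This holds on each branch, with no averaging over parameters. In particular, a stationary ergodic law for the level ratios, with finite means, can describe a smooth twist map only if $\langle-\ln w\rangle\ge\frac{12}5\langle-\ln\varepsilon\rangle$.

**Exchange of orbits**: The estimates in [8,9] join two sequences at a place where they are close. We instead let two orbits trade places gradually. The cubic terms then cancel in the sum of the two actions.

The following choice of profile will be used twice. Given $L_0,\dots,L_n>0$ with sum $\lambda$, let $s_j$ increase from $s_0=0$ to $s_n=1$ with increments proportional to $1/(L_jL_{j+1})$. Then

$$
\sum_{j<n}L_jL_{j+1}(s_{j+1}-s_j)^2=\Big(\sum_{j<n}\frac1{L_jL_{j+1}}\Big)^{-1}\le\frac{\lambda^2}{n^3}.\tag{7}
$$

Indeed, with $a_j=\sqrt{L_jL_{j+1}}$, Hölder's inequality gives $n^3\le(\sum a_j)^2\sum a_j^{-2}$, and $\sum a_j\le\lambda$.

**Lemma 1.** *Let $B$ be an interval of at least $N\ge2$ sites, and let $L_j>0$ satisfy $\sum_BL_j\le20$. There is a profile $s_j\in[0,1]$, equal to $0$ at the first site of $B$ and to $1$ at the last, with the following property. If $x,y$ are stationary and $|y_j-x_j|\le L_j$ on $B$, then $z=(1-s)x+sy$ and $z^*=sx+(1-s)y$ satisfy*

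$$
W_B(z)+W_B(z^*)\le W_B(x)+W_B(y)+\eta,\qquad \eta=C_0MN^{-\xi_r},
$$

*where $C_0$ is an absolute constant.*

We say that $z$ *passes* from $x$ to $y$ in $B$, and that $z^*$ passes from $y$ to $x$.

*Proof.* Let $n=\lfloor N^{(r-2)/(r+1)}\rfloor$. The interval $B$ contains at least $N/4n$ disjoint windows of $n+1$ sites. On one of them, labeled $0,\dots,n$, we have $\lambda=\sum L_j\le80n/N$. Use the profile (7) there and extend it by constants. Only the action $W$ of this window matters.

Put $c=(x+y)/2$, $d=(y-x)/2$ and $\sigma=2s-1$. We must bound $\Phi(\sigma d)-\Phi(d)$, where

$$
\Phi(v)=W(c+v)+W(c-v)-2W(c)=\Phi_2(v)+R(v).
$$

Here $\Phi_2(v)=\sum A_jv_j^2+2\sum b_jv_jv_{j+1}$ is the Hessian form of $W$ at $c$, with $b_j=h_{12}(c_j,c_{j+1})$.

The remainder $R$ is a sum of functions of the pairs $\bar v_j=(v_j,v_{j+1})$. Each vanishes with its gradient at $0$, and by (2) its Hessian is at most $M|\bar v_j|^{r-2}$. If $|v_j|\le L_j/2$, then $\sum|\bar v_j|\le\lambda$, and so

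$$
|R(v)|\le M\lambda^r,\qquad \sum_j|v_j\,\partial_jR(v)|\le M\lambda^r.\tag{8}
$$

The identity $2(\sigma\sigma'-1)=(\sigma^2-1)+(\sigma'^2-1)-(\sigma-\sigma')^2$ gives

$$
\Phi_2(\sigma d)-\Phi_2(d)=\tfrac12\sum_j(\sigma_j^2-1)\,d_j\,\partial_j\Phi_2(d)-\sum_jb_jd_jd_{j+1}(\sigma_{j+1}-\sigma_j)^2 .
$$

At the two end sites $\sigma_j^2=1$. At the other sites stationarity gives $\partial_j\Phi(d)=\partial_jW(y)-\partial_jW(x)=0$, so $\partial_j\Phi_2(d)=-\partial_jR(d)$. By (7) and (8),

$$
\Phi(\sigma d)-\Phi(d)\le M\Big(\frac{\lambda^2}{n^3}+3\lambda^r\Big)\le CM\Big(\frac1{nN^2}+\frac{n^r}{N^r}\Big).
$$

Both terms are $O(N^{-\xi_r})$. ∎

**Comparison of rotation numbers**: Let $\alpha,\alpha'$ be rationals within $q^{-2}$ of $p/q$. Their denominators are then at least $q$.

**Lemma 2.** *Let $y$ be a minimal orbit for $\alpha$, and let $I$ be an interval of at most $q$ sites. There are minimal orbits $\underline x,\overline x$ for $\alpha'$ such that $\underline x\le y<y^+\le\overline x$ on $I$ and $\sum_I(\overline x-\underline x)\le20$.*

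*Proof.* For each sign choose $k,l$ with $kp-lq=3$ and $q\le\pm k<2q$, and put $U_\pm=\tau_{k,l}$. Let $z$ be minimal with rotation number $\beta\in\{\alpha,\alpha'\}$. Then $0<k\beta-l<5/q$, so $U_\pm z>z$.

Modulo one, the arcs $[z_j,(U_\pm z)_j)$ are arranged like the arcs of length $k\beta-l$ that start at the points $j\beta$. For $j\in I$, these points lie within $1/q$ of distinct points of a grid of spacing $1/q$. Hence the arcs cover no point more than eight times, and $\sum_I(U_\pm z-z)\le8$.

Now let $z,z'$ be two such orbits with $z_i\le z'_i$ for some $i\in I$. If $z$ has the larger rotation number, then $z\le z'$ at all sites $j\le i$, so $z<U_-z\le U_-z'$ on $I$. Otherwise $z\le z'$ at all sites $j\ge i$, and the same holds with $U_+$. In both cases

$$
\sum_I(z-z')\le8.\tag{9}
$$

Fix a minimal orbit for $\alpha'$, and let $\underline x$ be its largest translate with $\underline x\le y$ on $I$. The next translate exceeds $y$ somewhere in $I$, so (9) and fact 2 give $\sum_I(y-\underline x)\le9$. Likewise, the smallest translate with $\overline x\ge y^+$ on $I$ has $\sum_I(\overline x-y^+)\le9$. Finally, $\sum_I(y^+-y)\le1$. ∎

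*Proof of Theorem 1.* On the straight segment from $y$ to $y^+$ we have $E_\alpha\le M\sum(y_j^+-y_j)^2\le M$. Hence $\Delta W\le M$ always, and we may assume $q\ge24$. Put $N=\lfloor q/12\rfloor$ and take $\eta$ from Lemma 1. We show that

$$
\Delta W_\alpha\le\Delta W_{\alpha'}+9\eta.\tag{10}
$$

By symmetry this gives (4) for rational $\alpha$, and the irrational case follows in the limit.

Divide a period of $y$ into consecutive blocks $B_1,\dots,B_g$, each with between $N$ and $2N$ sites, and continue the division periodically. Put $\kappa_1=y$ and $\kappa_{g+1}=y^+$. For $2\le i\le g$, let $\kappa_i\in\mathcal X_\alpha$ pass from $y$ to $y^+$ in $B_1$ and back in $B_i$, using $L=y^+-y$. Lemma 1 gives

$$
E_\alpha(\kappa_i)+E_\alpha(y+y^+-\kappa_i)\le2\eta,
$$

so $E_\alpha(\kappa_i)\le2\eta$. Also $\kappa_i\le\kappa_{i+1}$, and in each period the two differ only on $B_i\cup B_{i+1}$. It remains to join $\kappa_i$ to $\kappa_{i+1}$ by a path of low action.

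The six blocks $I=B_{i-2}\cup\dots\cup B_{i+3}$ contain at most $q$ sites, so they fit within one period for both $\alpha$ and $\alpha'$. Take $\underline x,\overline x$ from Lemma 2, and use $L=\overline x-\underline x$ in the passages below.

First we localize a sweep for $\alpha'$. Let $\hat x\in\mathcal X_{\alpha'}$ pass from $\underline x$ to $\overline x$ in $B_{i-1}$ and back in $B_{i+2}$. As above, $E_{\alpha'}(\hat x)\le2\eta$. Choose a sweep $u(s)$ with $E_{\alpha'}\le\Delta W_{\alpha'}+\eta$, and set

$$
\tilde u(s)=(u(s)\vee\underline x)\wedge\hat x .
$$

This path runs from $\underline x$ to $\hat x$, and in each period it equals $\underline x$ off the four middle blocks. By (3), $E_{\alpha'}(\tilde u)\le\Delta W_{\alpha'}+3\eta$.

Next we transplant it to $\mathcal X_\alpha$. Let $\zeta(s)$ pass from $y$ to $\underline x$ in $B_{i-2}$, equal $\tilde u(s)$ on the four middle blocks, pass back to $y$ in $B_{i+3}$, and equal $y$ on the rest of the period. Let $\zeta^*$ make the opposite passages, so that it equals $y$ on the middle blocks. Lemma 1 gives

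$$
W_I(\zeta)+W_I(\zeta^*)\le W_I(y)+W_I(\tilde u)+2\eta .
$$

Since $\zeta^*$ agrees with $\underline x$ at both ends of $I$, we have $W_I(\zeta^*)\ge W_I(\underline x)$. Therefore

$$
E_\alpha(\zeta)=W_I(\zeta)-W_I(y)\le E_{\alpha'}(\tilde u)+2\eta\le\Delta W_{\alpha'}+5\eta .
$$

At the start of the path, $\zeta\le y$ everywhere. At the end, $\zeta\ge y^+$ on $B_i\cup B_{i+1}$. Hence $(\kappa_i\vee\zeta(s))\wedge\kappa_{i+1}$ runs from $\kappa_i$ to $\kappa_{i+1}$. By (3), $E_\alpha\le\Delta W_{\alpha'}+9\eta$ along it. Joining these $g$ paths proves (10). ∎

**Circles with bounded distortion**: An invariant circle is a Lipschitz graph $y=\Psi'(x)$ [12], on which the map acts by a lifted circle homeomorphism $f$. For a suitable constant, the function

$$
H(x,x')=h(x,x')+\Psi(x)-\Psi(x')-\text{const}
$$

vanishes with its gradient on the curve $x'=f(x)$. Thus $H(x,x')$ is the integral of $-h_{12}$ over the curvilinear triangle between $(x,x')$ and this curve, and

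$$
0\le H(x,x')\le M\,|x'-f(x)|\,|f^{-1}(x')-x|.\tag{11}
$$

On $\mathcal X_{p/q}$, the sum of $H$ over a period differs from the action by a constant. Hence $E_{p/q}\le\sum H$.

Suppose the rotation number is irrational and $p/q$ is a convergent. Let $J(x)$ be the interval between $x$ and $f^{-q}(x)+p$. The *distortion* $D$ at this level is the least number such that

$$
\frac{|f^j(A)|}{|f^j(J(x))|}\le D\,\frac{|A|}{|J(x)|}
$$

for all $x$, all subintervals $A\subset J(x)$, and $0\le j\le q$.

**Theorem 2.** $\ \Delta W_{p/q}\le4MD^2q^{-3}$.

*Proof.* Put $L_j=|f^j(J(x))|$. Since $q$ is a closest return time, the first $q$ of these intervals have disjoint interiors modulo one, so $\sum_{j=0}^qL_j\le2$. With the profile (7) for $n=q$, set

$$
z_j=f^j\big(x+s_j(f^{-q}(x)+p-x)\big).
$$

Then $z_q=z_0+p$, and varying $x$ gives a sweep. By (11), $H(z_j,z_{j+1})\le MD^2L_jL_{j+1}(s_{j+1}-s_j)^2$. Now sum and use (7). ∎

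The harmonic mean in (7) is familiar as the elastic constant of a Frenkel–Kontorova chain [13]. If the distortion is bounded, or grows more slowly than every power of $q$, then (6) holds with $3$ in place of $12/5$. The value $3.05$ of [6] lies just above this limit.

**Optimality of the exponent**: Without a bound on the distortion, the exponent in (4) and (5) cannot be raised.

**Theorem 3.** *Let $r\ge2$. There are $c>0$, fractions $p/q$ with $q\to\infty$, and smooth periodic potentials $V$, uniformly bounded in $C^r$, with the following property. The map generated by $h=\frac12(x'-x)^2+V(x)$ has an irrational invariant circle with $p/q$ as a convergent, and $\Delta W_{p/q}\ge c\,q^{-3r/(r+1)}$.*

*Proof.* We use Herman's observation [14] that any lifted circle diffeomorphism $f$ is the dynamics on an invariant circle for the potential given by

$$
V'=f+f^{-1}-2\,\mathrm{id}.\tag{12}
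$$

All constants below are independent of $p$.

*A circle of periodic points.* Fix a smooth $1$-periodic function $0\le v_0\le\frac1{100}$, equal to $\frac1{100}$ on $[-\frac1{10},\frac1{10}]$ and to $0$ on $[\frac14,\frac34]$. Let $Z(\theta)$ solve $Z'=v_0(Z)+1/A$ with $Z(0)=0$. It goes once around the circle in a time $\Lambda\in[A/2,A]$.

Take $p$ large and odd, and put $t=1/p$. By continuity we can choose $A$ between $100p^{(r-2)/3}$ and four times this number so that $\Lambda\equiv(p-1)/2p\pmod 1$. Then $q=p\Lambda$ is an integer prime to $p$, and

$$
t^2A^{-3}\asymp t^r\asymp q^{-3r/(r+1)}.\tag{13}
$$

Write $\mu=Z'\ge1/A$. Each derivative of $\ln\mu$ is uniformly bounded, and $Z$ is affine, with $\mu\asymp1$, within distance $5$ of $\Lambda\mathbb Z$. With $n=\lfloor\Lambda\rfloor-2$ and $a_j=1/(\mu(j)\mu(j+1))$, we have $\sum_{j<n}a_j\asymp A^3$.

Define $f_0$ by $f_0(Z(\theta))=Z(\theta+1)$, and $V_0$ by (12). Both are uniformly smooth, and $f_0^q=\mathrm{id}+p$.

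*A drift along the circle.* Write $\theta_{j+1}=\theta_j+1+d_j$. The sequence $Z(\theta_j)$ is stationary for $V_0$ when

$$
Z(\theta_j+1+d_j)-Z(\theta_j+1)=Z(\theta_j-1)-Z(\theta_j-1-d_{j-1}).
$$

In terms of $g_j=\mu(\theta_j)\mu(\theta_j+1)d_j$, this reads

$$
g_j=g_{j-1}\big(1+d_{j-1}\Theta(\theta_{j-1},d_{j-1})\big).\tag{14}
$$

By the bounds on $\ln\mu$, the function $\Theta$ and each of its derivatives are uniformly bounded for small $d$. Solve (14) with

$$
\theta_0=s\in[0,1],\qquad d_0=\gamma\,tA^{-3}\chi(s)\sin^2(\pi s/t).
$$

Here $\gamma>0$ is a small constant, and $\chi\ge0$ is a smooth cutoff supported in $(0,1)$ and equal to $1$ on $[\frac1{10},\frac9{10}]$.

Put $u_j(s)=\theta_j-j-s=\sum_{i<j}d_i$, and use the submultiplicative norm $\|g\|=\sum_{i\le\lceil r\rceil}t^i\sup|g^{(i)}|/i!$. As long as $\|u_j\|\le t$ and $\|g_j\|\le2\|g_0\|$, the chain rule gives

$$
\|d_j\|\le Ca_j\|g_j\|\le C\gamma\,t\,a_jA^{-3},\qquad \|g_{j+1}\|\le\|g_j\|(1+C\|d_j\|).
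$$

The first bounds sum to at most $C\gamma t$. For small fixed $\gamma$, induction therefore gives, up to step $n$,

$$
\|g_j\|\le2\|g_0\|,\qquad g_j\ge g_0/2,\qquad \|u_j\|\le t/2 .
$$

In particular $|u_j'|\le\frac12$, so $s\mapsto\theta_j(s)$ is a diffeomorphism onto $[j,j+1]$. Moreover $u_n(s)\ge c_1t$, with $c_1>0$, whenever $\chi(s)=1$ and $s\equiv t/2\pmod t$.

Define $\varphi(\theta_j(s))=\theta_{j+1}(s)$ for $0\le j<n$, and $\varphi(\theta)=\theta+1$ on $[n,\Lambda]$. Extend it by $\varphi(\theta+\Lambda)=\varphi(\theta)+\Lambda$. Then $f=Z\circ\varphi\circ Z^{-1}$ is a smooth diffeomorphism with $f\ge f_0$. Since $d_0$ vanishes on $t\mathbb Z$, the sequence $Z(j)$ is still a periodic orbit of $f$.

Define $V$ by (12). By construction $V'=V_0'$ except where $\theta$ lies in $[0,1]$ or $[n,n+1]$ modulo $\Lambda$. There $Z$ is affine, and the difference comes from $d_0$ or $d_{n-1}$, whose norms are $O(tA^{-3})=O(t^{r-1})$. Its $i$th derivative is therefore $O(t^{r-1-i})$ for $i\le\lceil r\rceil$. Hence $V$ is uniformly bounded in $C^r$.

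*The flux.* Put $N=\lceil4\Lambda\rceil\le q$. The iterates $\varphi^i$, $i\le N$, are uniformly Lipschitz, since each turn around the circle contributes a factor of at most $3$.

For an integer $j$, the sequence $j+t/2+i$, $i\ge0$, visits $[0,1)$ modulo $\Lambda$ at points $s\equiv t/2\pmod t$. Successive visits are at least $\frac13$ apart modulo one, so one of the first two has $\chi(s)=1$. Since $\varphi$ is increasing and $\varphi(\theta)\ge\theta+1$,

$$
\varphi^N(j+t/2)\ge j+N+t/2+c_1t.\tag{15}
$$

Every sweep contains a sequence $z_j=Z(\vartheta_j)$ with $\vartheta_0=t/2$. Since $f$ has an orbit in $\mathcal X_{p/q}$, we have $E:=E_{p/q}(z)=\sum H$. By (12), $f$ is uniformly bi-Lipschitz, so

$$
E\ge c\sum_j\big(z_{j+1}-f(z_j)\big)^2 .
$$

Also $|\vartheta_{j+1}-\varphi(\vartheta_j)|\le A|z_{j+1}-f(z_j)|$. The Cauchy–Schwarz inequality now gives

$$
|\vartheta_{j+N}-\varphi^N(\vartheta_j)|\le C(A^3E)^{1/2}.
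$$

If the right side were less than $c_1t$, then (15) and induction would give $\vartheta_{iN}>iN+t/2$ for all $i\ge1$. For $i=q$ this contradicts $\vartheta_{j+q}=\vartheta_j+q$. Hence $E\ge ct^2A^{-3}$, which by (13) is the required bound.

Finally, replace $f$ by $f+\epsilon$ in (12). For small $\epsilon>0$, the bounds on $V$ and on $\min\{E_{p/q}(z):z_0=Z(t/2)\}$ persist. The rotation number is continuous in $\epsilon$, exceeds $p/q$, and tends to $p/q$ as $\epsilon\to0$. Choose $\epsilon$ so that it is irrational and within $1/2q^2$ of $p/q$. Then $p/q$ is a convergent. ∎

**The Hénon map**: The twist condition is needed only near the circle. A smooth generating function given there can be extended to satisfy (2) with $r=4$: extend $h_{12}$ to a negative function that is constant outside a strip, and integrate.

The extension does not affect high convergents. Closing up a segment of an $f$-orbit where its mismatch is at most $1/q$ shows that $\sum H\to0$ on the minimal orbits. By (5), the same holds on the minimax orbits. Both therefore approach the circle.

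Thus (5) for large $n$, and (6), hold for any circle of (1), of any class, near which a return map has twist in smooth area-preserving coordinates. This includes all irrational circles close to an elliptic periodic point with a nondegenerate Birkhoff normal form. It also includes the outermost circle around the fixed point when $K>-\frac14$ is close enough to $-\frac14$, as we now check with the classical separatrix map.

Put $\delta=(K+\frac14)^{1/4}$, $x_j=-\frac12+\delta^2X_j$ and $Y_j=(X_j-X_{j-1})/\delta$. Then (1) becomes

$$
Y'=Y+\delta(2-2X^2),\qquad X'=X+\delta Y'.
$$

As $\delta\to0$, the iterates $T^n$ with $n\delta$ bounded converge, with derivatives, to the flow of $\ddot X=2-2X^2$. The saddle of this flow has a loop around the center.

Moser's normal form at the saddle converges on a neighborhood independent of $\delta$, and tends to that of the flow [15]. There $T$ is the time-$\delta$ map of a Hamiltonian flow. Let $\theta$ be its time, and let $I$ be the energy measured from the saddle, with sign chosen positive inside the loop. On a strip $|I|<I_0$ across the outgoing separatrix, $T$ acts by $\theta\mapsto\theta+\delta$, so the quotient of the strip is a cylinder.

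Following orbits to a similar strip across the incoming separatrix gives $(\theta,I)\mapsto(\theta+a,I+b)$. By convergence to the flow, $a$ is bounded and $b\to0$ in $C^1$. When $I+b>0$, the passage by the saddle then adds to $\theta$ a function of $I+b$ whose derivative has size $\asymp1/(I+b)$. For $I_0$ and $\delta$ small, the return map of the cylinder therefore has twist throughout its domain. Moser's twist theorem [16] supplies an invariant curve $\Gamma_0$ of $T$ near $I=I_0/2$.

Let $\Gamma$ be any invariant Jordan curve that encloses $\Gamma_0$ and has irrational rotation number $\omega$. It has no periodic points, so it misses the manifolds of the saddle. It does not enclose the saddle, since $T$ has only two fixed points and the enclosed indices must sum to one. Hence $\Gamma$ lies inside the loop formed by these manifolds, and its orbits stay in the domain of the return map.

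The trace of $\Gamma$ on the cylinder is a compact one-manifold separating $I=0$ from $\Gamma_0$, so it has an essential component. The return map preserves the order of such components, so this one is invariant, and it is a graph by Birkhoff's theorem [12]. Its $T$-orbit is a closed curve contained in $\Gamma$, and hence is $\Gamma$.

A nearby orbit of $T$ with rotation number $p/q$ has rotation number $-q/p$ for the return map. Action differences are areas, so they agree up to the scaling of the coordinates. The fractions $q_n/p_n$ are the convergents of $1/\omega$, and $p_n\asymp q_n$. Therefore $\Delta W_{p_n/q_n}=O(q_n^{-12/5})$ along $\Gamma$.

**In Summary**: The flux of a twist map varies by at most $CMq^{-3r/(r+1)}$ within distance $q^{-2}$ of $p/q$. Consequently the weighted mean of $\xi^{level}$ along any irrational boundary circle of a $C^3$ twist map is at least $12/5$, and at least $3$ if the distortion is bounded. The exponent $3r/(r+1)$ is optimal for bounds that are uniform over the class (2). The examples vary with $q$, and they leave open whether every circle of a fixed analytic map has exponent at least $3$. We have not determined the distributions found by AFM, or bounded their class exponent. For the outermost circle of the Hénon map, the twist condition is verified here only for $K$ near $-\frac14$, and elsewhere it remains a hypothesis.
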